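\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\apx}{\mathit{approx}}

\title{On the Impossibility of Communication-Efficient\\ Truthful-in-Expectation Mechanisms for Public Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial public projects problem, exactly $k$ of $m$ projects must be selected to maximize the welfare of $n$ agents with submodular valuations. The greedy algorithm obtains a constant fraction of the optimum, while deterministic truthful mechanisms need exponential communication to do so. For mechanisms that are truthful in expectation, the known lower bounds rely on limited access to the valuations and do not apply to general communication. We determine the power of such mechanisms up to constant factors. With $2^\gamma\ge m$ bits of communication, they can guarantee at most a $1/n+O(\sqrt{\gamma/m})$ fraction of the optimal welfare, and simple mechanisms match both terms. The bound holds even for valuations so close to additive that a trivial algorithm obtains a $1-1/m$ fraction.
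\end{abstract}

\section{Introduction}

A mechanism has to collect enough information to choose a good outcome, and it has to make the agents willing to supply that information. Algorithmic mechanism design asks how much harder the second task makes the first. Communication complexity is a demanding setting for this question. The agents may compute without limit and answer any question about their valuations, so a lower bound cannot be blamed on a weak type of query.

The standard example of a gap in this setting is the \emph{combinatorial public projects} problem of Papadimitriou, Schapira and Singer \cite{PSS}. A planner selects $k$ out of $m$ projects for $n$ agents with monotone submodular valuations. The greedy algorithm obtains a $1-1/e$ fraction of the optimal welfare \cite{NWF}. A deterministic truthful mechanism, however, needs exponential communication to guarantee even an $m^{-1/2+\epsilon}$ fraction \cite{PSS}. The proof characterizes the relevant mechanisms as affine maximizers, in the manner of Roberts \cite{Rob}.

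That characterization does not cover mechanisms that are \emph{truthful in expectation} (TIE), and this relaxation has often been enough to match the best algorithms \cite{LS,DD,DR}. For public projects, Dobzinski \cite{Dob} and Dughmi and Vondr\'ak \cite{DV} proved polynomial lower bounds for TIE mechanisms that use only value queries. Their hard instances have a single agent. Under general communication such instances are trivial, because the agent can name its favorite outcome. Two questions therefore remain.
\begin{itemize}
\item Can a TIE mechanism with polynomial communication guarantee a constant fraction of the optimal welfare?
\item If it cannot, how does the best guarantee depend on the amount of communication and on the number of agents?
\end{itemize}
We show that the answer to the first question is no, and we answer the second up to constant factors.

\paragraph{Our results and techniques.}
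Our main result, Theorem~\ref{thm.main}, says that a TIE mechanism using $2^\gamma\ge m$ bits guarantees at most a
\[
\frac1n+O\Big(\sqrt{\gamma/m}\Big)
\]
fraction of the optimum. The bound applies to expected communication, and the mechanism is not charged for computing payments. A random dictator attains the first term. Running VCG on $2^\gamma$ random outcomes attains the second, up to a constant factor (Theorem~\ref{thm.upper}). So for any fixed $n\geq 2$, subexponential communication improves on a random dictator by only $o(1)$. Table~\ref{tab} summarizes the case of many agents. We know of no earlier communication bound for TIE mechanisms for this problem beyond those that hold for all algorithms.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Value queries & General communication\\
\hline\hline
No incentive constraint & at least $1-1/e$ \cite{NWF} & at least $1-1/e$ \cite{NWF}\\
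\hline
Deterministic truthful & at most $m^{-1/2+\epsilon}$ \cite{PSS} & at most $m^{-1/2+\epsilon}$ \cite{PSS}\\
\hline
TIE, earlier work & at most $m^{-1/2+\epsilon}$ \cite{Dob} & ?\\
\hline
TIE, this paper & $\Theta(\sqrt{(\log m)/m})$ & $\Theta(\sqrt{(\log m)/m})$\\
\hline
\end{tabular}
\caption{\label{tab}The fraction of the optimal welfare that can be guaranteed with polynomially many queries or bits, for $n=m$ agents.}
\end{table}

The plan of the proof comes from the lower bound of Chawla, Immorlica and Lucier \cite{CIL} for black-box transformations. They plant a random allocation that is exposed at one input and exponentially hard to find at another, and they connect the two inputs by changing one agent at a time. The agents involved all receive the same amount, so the monotonicity constraints of different agents apply to a single quantity and can be chained. Public projects have such a shared quantity built in: the probability that the outcome lies in a given set. We plant a random set of good outcomes, which any good mechanism must reach on an easy input, and follow its probability along a chain of inputs that ends at an instance of set disjointness.

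The new difficulty is that an agent knows its own valuation. To hide the planted set we must give each agent many equally attractive decoys, and monotonicity does not prevent the decoys from taking all of the probability. We overcome this by combining the incentive constraints of different agents. If all other agents dislike a decoy by large random amounts, then the effect of adding it is almost independent of what they know about the planted set. If they know nothing, the planted set has almost no probability to lose. Hence it loses almost none in either case. No characterization of TIE mechanisms is needed.

\paragraph{Related Work.}
Schapira and Singer \cite{SS} gave a deterministic truthful mechanism for public projects with guarantee $\Omega(1/\sqrt m)$, and Buchfuhrer, Schapira and Singer \cite{BSS} studied succinct classes of valuations. As in \cite{PSS}, we require exactly $k$ projects to be chosen. For the \emph{flexible} variant, which allows fewer, Dughmi \cite{Dug} gave a TIE mechanism with guarantee $1-1/e$ for matroid rank sums. The value-query bound for TIE mechanisms in \cite{Dob} concerns the exact problem, and the one in \cite{DV} covers the flexible variant.

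For combinatorial auctions, communication gaps between truthful mechanisms and algorithms were proved by Assadi et al.\ \cite{AKSW} and Ron et al.\ \cite{RTWZ}. Tradeoffs between communication and welfare are known for maximal-in-range mechanisms \cite{QW} and for dominant-strategy protocols \cite{Qiu}. These results concern deterministic or universally truthful mechanisms. The method of \cite{CIL} has been developed further for black-box transformations in \cite{PS,Suk,GLT}.

Several of our tools are known. Convexity of a truthful agent's utility is classical \cite{Roc}. The freedom to perturb a strictly submodular function is used in \cite{PSS}, and \cite{Dob} exploits the fixed size of the outcomes. Smoothing a TIE rule to suppress interactions between agents also appears in the recent scheduling lower bound of Wang, Xu and Zhang \cite{WXZ}, which does not concern communication.

\section{Preliminaries}

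\paragraph{Optimization Problems.}
There are $n$ agents, a set $[m]=\{1,\dots,m\}$ of projects, and a public integer $k\in[m]$. The set of \emph{outcomes} is $\Omega=\{T\subseteq[m]:|T|=k\}$. A \emph{valuation} is a monotone submodular function $v:2^{[m]}\to\mathbb R$ with $v(\emptyset)=0$. The welfare of outcome $T$ is $\sum_i v_i(T)$. An allocation rule $\alg$ maps each profile of valuations in its domain to a random outcome. We let $\apx(\alg)$ be the largest $\alpha\le1$ such that, on every profile, the expected welfare of $\alg$ is at least $\alpha$ times the optimum.

A valuation is \emph{nearly additive} if
\[
v(T\cup\{j\})-v(T)\ \ge\ (1-1/m)\,v(\{j\})\qquad\text{for all $T$ and all $j\notin T$.}
\]
For such valuations, $v(T)$ lies between $(1-1/m)\sum_{j\in T}v(\{j\})$ and $\sum_{j\in T}v(\{j\})$. Taking the $k$ projects with the largest totals $\sum_i v_i(\{j\})$ therefore yields a $1-1/m$ fraction of the optimum. Let $\V_W$ be the set of nearly additive valuations with values in $\{0,1,\dots,W\}$.

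\paragraph{Mechanisms.}
A rule $\alg$ is \emph{truthful in expectation} (TIE) if there are expected payments $p_i$ such that, for all $i,v_i,v_i',v_{-i}$,
\[
\E[v_i(\alg(v_i,v_{-i}))]-p_i(v_i,v_{-i})\ \ge\ \E[v_i(\alg(v_i',v_{-i}))]-p_i(v_i',v_{-i}).
\]
A \emph{universally truthful} mechanism is a distribution over deterministic truthful mechanisms, and is in particular TIE.

\paragraph{Protocols.}
Each agent knows its own valuation. The agents write bits on a shared blackboard and may use public and private randomness. A protocol \emph{computes} $\alg$ if, on every profile, the blackboard and the public randomness determine an outcome with the distribution prescribed by $\alg$. Its \emph{cost} is the maximum over profiles of the expected number of bits written. This model includes value queries, demand queries, and any other queries with short answers.

In \emph{unique disjointness}, $n\ge2$ players hold sets $P_1,\dots,P_n\subseteq[M]$. Either the sets are pairwise disjoint, or one element lies in all of them and they are otherwise pairwise disjoint. The players must decide which case holds.

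\begin{thm}[Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS}]\label{thm.disj}
There is a constant $c_0>0$ such that every private-coin blackboard protocol for unique disjointness with error at most $1/5$ writes at least $c_0M/n^2$ bits in the worst case.
\end{thm}

By Newman's theorem \cite{New}, public coins can be replaced with private ones at the price of $O(\log(nM))$ more bits and an arbitrarily small constant increase in the error.

\section{A Lower Bound for TIE Mechanisms for Public Projects}

\subsection{Problem definition and main theorem}

We consider rules defined on $\V_W^n$. A lower bound for this domain applies to every larger one, including the domain of all monotone submodular valuations.

\begin{thm}\label{thm.main}
There is a constant $c$ with the following property. For all integers $n\ge2$, $m\ge2$ and $\gamma\ge\log_2m$, there is a $k\in[m]$ such that, with $W=2^{85\gamma}$, every TIE rule $\alg$ on $\V_W^n$ that is computed by a protocol of cost at most $2^\gamma$ satisfies
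\[
\apx(\alg)\ \le\ \frac1n+c\sqrt{\frac{\gamma}{m}}.
\]
\end{thm}

Taking $\gamma=O(\log m)$ covers communication polynomial in $m$ and $\log W$. The hard valuations then have polynomially bounded integer values.

In outline, we give each agent a few random projects and let $G$ be the set of outcomes containing many of them. A good mechanism must choose from $G$ with noticeable probability, although no single agent can locate $G$. We then change the input in three stages. First we add penalties on decoy sets. Next we add bonuses on decoy sets. Last we add a bonus on $G$ and erase the original preferences. Truthfulness ensures that the probability of $G$ survives each stage. In the final input $G$ is the only set that everyone likes, and finding it solves unique disjointness.

\subsection{Construction}

\paragraph{Parameters.}
Set
\[
N=2^\gamma,\quad M=N^5,\quad H=M^2,\quad B=M^6,\quad L=M^7,\quad K=M^{14},\quad \tau=70\gamma .
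\]
Then $N\ge m$, $W=M^{17}$ and $2^{-\tau}=1/K$. We may assume that $m$ exceeds a large constant and that $\tau\le m/24$, since otherwise the theorem is trivial for large $c$.

Let $k_0=\lfloor\sqrt{m\tau/6}\rfloor$, so that $2\le k_0\le m$. If $n>k_0$, fix all but $k_0$ of the valuations to zero and let agent $1$ simulate those agents. Since $1/k_0=O(\sqrt{\gamma/m})$, it suffices to treat $2\le n\le k_0$. Put $r=\lfloor k_0/n\rfloor$ and $k=nr$. Then $k_0/2\le k\le k_0$, and
\[
\frac{r+\tau+2}{k}=\frac1n+O\Big(\sqrt{\gamma/m}\Big).
\]
For the rest of the section, suppose for a contradiction that $\alg$ is TIE, has a protocol of cost at most $N$, and satisfies
\begin{equation}\label{eq.assume}
\apx(\alg)>\frac{r+\tau+2}{k}.
\end{equation}

\paragraph{Scores.}
For $u:\Omega\to\mathbb Z$, write $\|u\|=\max_T|u(T)|$. A valuation $v$ \emph{represents $u$ with offset $\theta\ge0$} if $v(T)=u(T)+\theta$ for all $T\in\Omega$.

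\begin{claim}\label{cl.lift}
Let $b$ be a positive integer. Every $u:\Omega\to\mathbb Z$ with $\|u\|\le b$ is represented by a valuation in $\V_{5bm^3}$ with offset at most $4bm^3$.
\end{claim}
\begin{proof}
Let $g(t)=\sum_{s=0}^{t-1}2b(2m^2-s)$, so that $0\le g(t)\le 4bm^3$ for $t\le m$. Set $v(T)=g(k)+u(T)$ if $|T|=k$, and $v(T)=g(|T|)$ otherwise. Adding a project to a set of size $t$ increases $v$ by an amount within $b$ of $2b(2m^2-t)$. These increases are positive, and every increase at size $t+1$ is at most every increase at size $t$. Hence $v$ is monotone and submodular. All increases lie between $b(4m^2-2m+1)$ and $b(4m^2+1)$, so $v$ is nearly additive.
\end{proof}

A \emph{score} is a function $u:\Omega\to\mathbb Z$ with $\|u\|\le M^{16}$. By Claim~\ref{cl.lift}, every score $u$ has a representative in $\V_W$. Fix one with the smallest offset and call it $\hat u$. For a profile of scores $\mathbf u=(u_1,\dots,u_n)$ and a set $X\subseteq\Omega$, define
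\[
x_X(\mathbf u)=\Pr[\alg(\hat u_1,\dots,\hat u_n)\in X].
\]
We write $\one_X$ for the indicator function of $X$.

\paragraph{The Planted Set.}
Each agent $i$ draws $r$ projects independently and uniformly, with replacement. Let $d_i(T)$ count the draws of agent $i$ that lie in $T$, and let $d=\sum_id_i$. The \emph{planted set} is
\[
G=\{T\in\Omega: d(T)\ge r+\tau\}.
\]
Let $\mathcal D$ be the distribution of $G$.

Our analysis will average over a small bonus that each agent places on $G$. To keep this bonus from revealing $G$, we mask it. For each $i$, let $F_{i1}=G$. Obtain each of $F_{i2},\dots,F_{iH}$ by keeping the draws of agent $i$, redrawing all other draws afresh, and forming the resulting planted set. Let the $s_{ih}$ be independent and uniform in $[H]$. The \emph{starting score} of agent $i$ is
\[
w_i=M^5d_i+\sum_{h=1}^H s_{ih}\one_{F_{ih}}.
\]
It satisfies $\|w_i\|\le M^5r+M^4\le B$.

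\paragraph{The Protocol.}
Given an instance $P_1,\dots,P_n\subseteq[M]$ of unique disjointness, the agents run the following protocol $\Pi$. The starting scores are not used by $\Pi$; they appear only in its analysis.
\begin{enumerate}
\item Using public randomness, draw $G_1,\dots,G_M$ independently from $\mathcal D$.
\item Agent $i$ draws a \emph{bonus} $\ell_{ij}\in[L]$ for each $j\in P_i$ and a \emph{penalty} $\kappa_{ij}\in[K]$ for each $j\notin P_i$, all independently and uniformly. It forms the score
\[
z_i=\sum_{j\in P_i}\ell_{ij}\one_{G_j}-\sum_{j\notin P_i}\kappa_{ij}\one_{G_j}.
\]
\item The agents compute an outcome $T=\alg(\hat z_1,\dots,\hat z_n)$.
\item For each $j$ with $T\in G_j$, agents $1$ and $2$ announce whether $j$ lies in their sets. The protocol accepts if some such $j$ lies in both.
\end{enumerate}

\subsection{Analysis}

We first show that the planted set is reached at the starting scores but is hidden from each agent alone.

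\begin{claim}\label{cl.rare}
Fix $T\in\Omega$ and an agent $i$. Conditioned on any draws of agent $i$, the probability that $T\in G$ is at most $1/K$. The same bound therefore holds unconditionally.
\end{claim}
\begin{proof}
Since $d_i(T)\le r$, at least $\tau$ of the other draws must land in $T$. This has probability at most
$\binom k\tau(k/m)^\tau\le\big(ek^2/(m\tau)\big)^\tau\le(e/6)^\tau\le2^{-\tau}$.
\end{proof}

\begin{claim}\label{cl.overlap}
Let $X_1,\dots,X_q$, with $q\le H$, be independent random subsets of $\Omega$, each containing any fixed outcome with probability at most $1/K$. Then
$\E\big[\max_T|\{j:T\in X_j\}|\big]\le m+1$.
\end{claim}
\begin{proof}
By a union bound, the maximum is at least $t$ with probability at most $|\Omega|(q/K)^t\le2^{m-t}$. Its expectation is thus at most $\sum_{t\ge1}\min\{1,2^{m-t}\}=m+1$.
\end{proof}

\begin{lem}\label{lem.start}
For every realization of the draws and masks, $x_G(\mathbf w)\ge1/N$.
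\end{lem}
\begin{proof}
The function $w_i-M^5d_i$ takes values in $[0,M^4]$. Represent it using Claim~\ref{cl.lift} and add the additive valuation $M^5d_i$. The result lies in $\V_W$ and represents $w_i$ with offset at most $4M^4m^3$. The offset of $\hat w_i$ is no larger. Since $5nm^3\le5N^4\le M$, every outcome $T$ satisfies
\[
M^5d(T)\ \le\ \sum_i\hat w_i(T)\ \le\ M^5(d(T)+1).
\]
Some outcome contains all $k$ draws, so the optimal welfare is at least $M^5k$. By \eqref{eq.assume}, the outcome $T$ of $\alg$ has $\E[d(T)]>r+\tau+1$. But $\E[d(T)]\le r+\tau+k\,x_G(\mathbf w)$. Hence $x_G(\mathbf w)>1/k\ge1/N$.
\end{proof}

\begin{lem}\label{lem.hidden}
Fix an agent $i$. Suppose that a random profile of scores $\mathbf u$ is a function of $w_i$ and of auxiliary randomness independent of $(w_i,G)$. Then $\E[x_G(\mathbf u)]\le(m+1)/H$.
\end{lem}
\begin{proof}
It suffices to treat each fixed value of the auxiliary randomness, so assume that $\mathbf u$ is a function of $w_i$. Condition on the draws of agent $i$. The pairs $(F_{ih},s_{ih})$ are then independent and identically distributed, and $w_i$ is a symmetric function of them. As $G=F_{i1}$,
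\[
\E[x_G(\mathbf u)]=\frac1H\,\E\Big[\sum_{h}x_{F_{ih}}(\mathbf u)\Big]\le\frac1H\,\E\Big[\max_T|\{h:T\in F_{ih}\}|\Big].
\]
Claims~\ref{cl.rare} and~\ref{cl.overlap} complete the proof.
\end{proof}

The next lemma contains everything we need from truthfulness. Fix an agent and the scores of the others, and write $x_X(u)$ for the probability of $X$ when this agent has score $u$. For a positive integer $s$, let
\[
\sigma_X^s(u)=\sum_{q=1}^s x_X(u+q\one_X).
\]
Thus $\sigma_X^s(u)/s$ is the probability of $X$ when the agent adds a uniform bonus from $[s]$ on $X$.

\begin{lem}\label{lem.tie}
Let $X,Y\subseteq\Omega$ and let $s,t$ be positive integers. The following hold whenever the functions involved are scores.
\begin{enumerate}
\item[(a)] $x_X(u+s\one_X)\ge x_X(u)$.
\item[(b)] $|\sigma_X^s(u')-\sigma_X^s(u)|\le2\|u'-u\|+1$.
\item[(c)] $\sigma_X^s(u-t\one_Y)\ge\sigma_X^s(u)-t\,x_Y(u+s\one_X)-1$.
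\item[(d)] The quantities $\sigma_X^s(u+t\one_Y)-\sigma_X^s(u)$ and $\sigma_Y^t(u+s\one_X)-\sigma_Y^t(u)$ differ by at most $2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U(u)$ be the expected utility of the agent when it truthfully reports $\hat u$, minus the offset of $\hat u$. An agent with valuation $\hat u'$ does not gain by reporting $\hat u$, and it receives its offset at every outcome. Therefore
\begin{equation}\label{eq.sub}
U(u')\ \ge\ U(u)+\sum_{T\in\Omega}x_{\{T\}}(u)\,\big(u'(T)-u(T)\big).
\end{equation}
Applying \eqref{eq.sub} in both directions gives
\[
x_X(u)\ \le\ U(u+\one_X)-U(u)\ \le\ x_X(u+\one_X).
\]
This proves (a). Summing over $s$ consecutive steps places $U(u+s\one_X)-U(u)$ between two sums that differ by $x_X(u+s\one_X)-x_X(u)\le1$. The larger sum is $\sigma_X^s(u)$, so
\begin{equation}\label{eq.int}
0\ \le\ \sigma_X^s(u)-\big(U(u+s\one_X)-U(u)\big)\ \le\ 1 .
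\end{equation}

By \eqref{eq.sub}, $|U(u')-U(u)|\le\|u'-u\|$ for all scores $u,u'$. Together with \eqref{eq.int}, this gives (b).

Also by \eqref{eq.sub}, we have $U(u-t\one_Y)\le U(u)$ and
\[
U(u+s\one_X-t\one_Y)\ \ge\ U(u+s\one_X)-t\,x_Y(u+s\one_X).
\]
Together with \eqref{eq.int}, these give (c).

Finally, \eqref{eq.int} shows that each quantity in (d) is within $1$ of
\[
U(u+s\one_X+t\one_Y)-U(u+s\one_X)-U(u+t\one_Y)+U(u).\qedhere
\]
\end{proof}

Now fix an instance of unique disjointness with common element $j^*$. For the analysis, generate $G_{j^*}$ as the planted set $G$, together with its draws, masks and starting scores. The sets $G_j$ with $j\ne j^*$ are the \emph{decoys}. The decoys, bonuses and penalties are independent of one another and of all the variables that define $G$ and $\mathbf w$. Put
\[
R_i=\sum_{j\notin P_i}\kappa_{ij}\one_{G_j},\qquad D_i=\sum_{j\in P_i\setminus\{j^*\}}\ell_{ij}\one_{G_j}.
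\]
Both sums involve only decoys, and $z_i=\ell_{ij^*}\one_G-R_i+D_i$. We follow the probability of $G$ along the chain
\[
\mathbf w\ \longrightarrow\ \mathbf w-\mathbf R\ \longrightarrow\ \mathbf w-\mathbf R+\mathbf D\ \longrightarrow\ \mathbf z .
\]
Every function used below has norm at most $B+M(K+1)\le M^{16}$, and so is a score.

\begin{lem}\label{lem.pen}
$\E[x_G(\mathbf w-\mathbf R)]\ge\E[x_G(\mathbf w)]-2N/M$.
\end{lem}
\begin{proof}
Go through the decoys in order. For each decoy $G_j$, insert its penalties one agent at a time. Consider the step that subtracts $\kappa_{ij}\one_{G_j}$ from the score of agent $i$, and write that score before the step as $u+s_{i1}\one_G$. The variable $s_{i1}$ occurs nowhere else in the profile. Averaging over it, the probability of $G$ is $\sigma_G^H(u)/H$ before the step and $\sigma_G^H(u-\kappa_{ij}\one_{G_j})/H$ after it. By Lemma~\ref{lem.tie}(c), the expected loss is at most
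\[
\frac{1+K\,\E[x_{G_j}(u+H\one_G)]}{H}.
\]

To bound the expectation, take the profile in which agent $i$ has score $u+H\one_G$ and remove the penalties already placed on $G_j$. By Lemma~\ref{lem.tie}(a), applied to each agent concerned, this cannot decrease the probability of $G_j$. The resulting profile is independent of $G_j$, so Claim~\ref{cl.rare} bounds the expectation by $1/K$.

Each step thus loses at most $2/H$. There are at most $nM$ steps, and $2nM/H\le 2N/M$.
\end{proof}

The second stage is the one that combines the incentive constraints of different agents.

\begin{lem}\label{lem.bonus}
$\E[x_G(\mathbf w-\mathbf R+\mathbf D)]\ge\E[x_G(\mathbf w-\mathbf R)]-(N+6)/M$.
\end{lem}
\begin{proof}
Each $j\ne j^*$ belongs to at most one of the sets $P_i$, so there are at most $M$ bonuses on decoys. Insert them one at a time. Consider the step that adds $t\one_{G_j}$ to the score of agent $i$, where $t=\ell_{ij}$. Write that score before the step as $u+s_{i1}\one_G$, and let $\mathbf y$ be the current scores of the other agents. Let $\mathbf y'$ be obtained from $\mathbf y$ by subtracting $w_h$ from the score of every agent $h\ne i$.

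Displaying the scores $\mathbf q$ of the other agents as a second argument, define
\begin{align*}
\Delta(\mathbf q)&=\sigma_G^H(u+t\one_{G_j};\mathbf q)-\sigma_G^H(u;\mathbf q),\\
\Gamma(\mathbf q)&=\sigma_{G_j}^t(u+H\one_G;\mathbf q)-\sigma_{G_j}^t(u;\mathbf q).
\end{align*}
Averaging over $s_{i1}$ shows that the step changes the expected probability of $G$ by $\E[\Delta(\mathbf y)]/H$. Lemma~\ref{lem.tie}(d), applied to agent $i$, gives
\begin{equation}\label{eq.exchange}
|\Delta(\mathbf q)-\Gamma(\mathbf q)|\le2\qquad\text{for all }\mathbf q .
\end{equation}

We next compare $\Gamma(\mathbf y)$ with $\Gamma(\mathbf y')$. The quantity $\Gamma$ is a signed sum of $2t\le2L$ probabilities of the set $G_j$. Pass from $\mathbf y$ to $\mathbf y'$ one agent $h$ at a time. Since $j\notin P_h$, the score of $h$ contains the term $-\kappa_{hj}\one_{G_j}$. Condition on all random variables other than $\kappa_{hj}$, which occurs nowhere else. As $K+1-\kappa_{hj}$ is uniform in $[K]$, the average of each of the $2t$ probabilities has the form $\sigma_{G_j}^K(\cdot)/K$ for agent $h$. By Lemma~\ref{lem.tie}(b), applied to agent $h$, subtracting $w_h$ changes this average by at most $(2B+1)/K$. Hence
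\begin{equation}\label{eq.forget}
\big|\E[\Gamma(\mathbf y)]-\E[\Gamma(\mathbf y')]\big|\ \le\ \frac{2Ln(2B+1)}{K}\ \le\ \frac{6N}{M}\ \le\ 1 .
\end{equation}
From \eqref{eq.exchange} and \eqref{eq.forget} we get $\E[\Delta(\mathbf y)]\ge\E[\Delta(\mathbf y')]-5$.

The profile $(u+s_{i1}\one_G,\mathbf y')$ is a function of $w_i$ and of the decoys with their bonuses and penalties. Lemma~\ref{lem.hidden} therefore applies to it. Dropping the nonnegative first term of $\Delta$, we obtain
\[
\E[\Delta(\mathbf y')]\ \ge\ -\E[\sigma_G^H(u;\mathbf y')]\ =\ -H\,\E[x_G(u+s_{i1}\one_G,\mathbf y')]\ \ge\ -(m+1).
\]
Each step thus loses at most $(m+6)/H$, and $M(m+6)/H\le(N+6)/M$.
\end{proof}

\begin{lem}\label{lem.erase}
$\E[x_G(\mathbf z)]\ge\E[x_G(\mathbf w-\mathbf R+\mathbf D)]-3N/M$.
\end{lem}
\begin{proof}
Treat the agents in turn. For agent $i$, first add $\ell_{ij^*}\one_G$. By Lemma~\ref{lem.tie}(a), this does not decrease the probability of $G$. Then subtract $w_i$. Averaging over $\ell_{ij^*}$ and applying Lemma~\ref{lem.tie}(b), this loses at most $(2B+1)/L\le3/M$. The score of agent $i$ is now $z_i$. Summing over the $n\le N$ agents proves the lemma.
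\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If the sets $P_i$ are pairwise disjoint, then $\Pi$ never accepts. If they share an element $j^*$, then $\Pi$ accepts whenever the outcome lies in $G_{j^*}$. By Lemmas~\ref{lem.start}, \ref{lem.pen}, \ref{lem.bonus} and~\ref{lem.erase}, this has probability at least
\[
\frac1N-\frac{6N+6}{N^5}\ \ge\ \frac1{2N}.
\]
On every instance, step 3 of $\Pi$ writes at most $N$ bits in expectation. By Claims~\ref{cl.rare} and~\ref{cl.overlap}, step 4 writes at most $2(m+1)$ bits in expectation. So $\Pi$ has cost at most $5N$.

Run $\Pi$ independently $6N$ times and accept if some run accepts, but stop and reject if more than $300N^2$ bits would be written. By Markov's inequality, we stop with probability at most $1/10$. The error is therefore at most $e^{-3}+1/10<0.16$. Newman's theorem turns this into a private-coin protocol with error at most $1/5$ that writes $O(N^2)$ bits.

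Theorem~\ref{thm.disj} requires at least $c_0M/n^2\ge c_0N^3$ bits. Since $N\ge m$ exceeds a large constant, this is a contradiction. Hence \eqref{eq.assume} is false, and $\apx(\alg)\le1/n+O(\sqrt{\gamma/m})$.
\end{proof}

The requirement that every outcome have exactly $k$ projects is used in \eqref{eq.sub}, where the offsets cancel. In the flexible variant, the function $g$ of Claim~\ref{cl.lift} would create a strong preference for larger sets, and a mechanism could respond to that preference. Our proof does not settle the communication complexity of that variant.

\section{Matching Mechanisms}

Both terms of Theorem~\ref{thm.main} are attained, up to constants, for all monotone submodular valuations. For the first term, choose an agent uniformly at random and let it name an outcome. This standard mechanism is universally truthful and uses $m$ bits. Its expected welfare is at least $\frac1n\sum_i\max_{T\in\Omega}v_i(T)$, which is at least a $1/n$ fraction of the optimum.

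For the second term we apply VCG to a small range, as in \cite{SS,QW}. Here the range is a random sample.

\begin{thm}\label{thm.upper}
For all $n$, $m\ge 2$ and $k\in[m]$, and every integer $\gamma$ with $\log_2m\le\gamma\le m$, there is a universally truthful mechanism that makes $n2^\gamma$ value queries and obtains at least a $\frac1{11}\sqrt{\gamma/m}$ fraction of the optimal welfare in expectation.
\end{thm}
\begin{proof}
Draw $2^\gamma$ independent sequences, each consisting of $k$ independent uniform projects. Extend the set of projects in each sequence to an outcome by a fixed rule. Query every agent on these outcomes and run VCG on them. The range does not depend on the reports, so the mechanism is universally truthful.

Let $f=\sum_iv_i$ and let $T^*$ be an optimal outcome. Call a draw a \emph{hit} if it lies in $T^*$, and let $Z$ be the largest number of hits in a sequence. Conditioned on which draws are hits, the hits are independent and uniform in $T^*$. By submodularity, adding a uniform element of $T^*$ to a set $S\subseteq T^*$ increases $f$ by at least $(f(T^*)-f(S))/k$ in expectation. The expected welfare is therefore at least
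\begin{equation}\label{eq.upper}
\E\big[1-(1-1/k)^Z\big]\,f(T^*)\ \ge\ (1-1/e)\,\frac{\E[Z]}{k}\,f(T^*).
\end{equation}

Let $\lambda=\sqrt{m\gamma}/k$. If $\lambda<1$, the first sequence alone gives $\E[Z]/k\ge k/m\ge\sqrt{\gamma/m}$, and we are done. Suppose that $\lambda\ge1$, and let $t=\lceil\gamma/(4\lambda)\rceil$. We claim that a sequence has at least $t$ hits with probability at least $2^{-\gamma}$.

If $t=1$, this probability is at least $1/m\ge2^{-\gamma}$. Otherwise $t\le\gamma/(2\lambda)\le k$, and the sequence contains $t$ disjoint groups of $\lfloor k/t\rfloor\ge k/(2t)$ draws. Each group contains a hit with probability at least
\[
1-e^{-k^2/(2mt)}\ \ge\ 1-e^{-1/\lambda}\ \ge\ \frac1{2\lambda}.
\]
All groups contain a hit with probability at least $(2\lambda)^{-\gamma/(2\lambda)}\ge2^{-\gamma}$, which proves the claim.

It follows that $\Pr[Z\ge t]\ge1-1/e$. Since $t/k\ge\frac14\sqrt{\gamma/m}$ and $(1-1/e)^2/4>1/11$, the theorem follows from \eqref{eq.upper}.
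\end{proof}

When $n\le2^\gamma$ and values have $O(\gamma)$ bits, this mechanism communicates $2^{O(\gamma)}$ bits, so Theorem~\ref{thm.main} is tight up to constant factors in $\gamma$ and in the guarantee. In particular, for polynomially many agents, the best fraction of the optimal welfare that a TIE mechanism can guarantee for all $k$ with polynomial communication is $\Theta\big(1/n+\sqrt{(\log m)/m}\big)$.

\begin{thebibliography}{99}\small

\bibitem{AKSW} S.~Assadi, H.~Khandeparkar, R.~R.~Saxena and S.~M.~Weinberg. Separating the communication complexity of truthful and non-truthful combinatorial auctions. In \emph{STOC}, 2020.

\bibitem{BJKS} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem{BSS} D.~Buchfuhrer, M.~Schapira and Y.~Singer. Computation and incentives in combinatorial public projects. In \emph{EC}, 2010.

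\bibitem{CIL} S.~Chawla, N.~Immorlica and B.~Lucier. On the impossibility of black-box transformations in mechanism design. arXiv:1109.2067, 2011.

\bibitem{Dob} S.~Dobzinski. An impossibility result for truthful combinatorial auctions with submodular valuations. In \emph{STOC}, 2011.

\bibitem{DD} S.~Dobzinski and S.~Dughmi. On the power of randomization in algorithmic mechanism design. In \emph{FOCS}, 2009.

\bibitem{Dug} S.~Dughmi. A truthful randomized mechanism for combinatorial public projects via convex optimization. In \emph{EC}, 2011.

\bibitem{DR} S.~Dughmi and T.~Roughgarden. Black-box randomized reductions in algorithmic mechanism design. In \emph{FOCS}, 2010.

\bibitem{DV} S.~Dughmi and J.~Vondr\'ak. Limitations of randomized mechanisms for combinatorial auctions. In \emph{FOCS}, 2011.

\bibitem{GLT} E.~Gergatsouli, B.~Lucier and C.~Tzamos. The complexity of black-box mechanism design with priors. In \emph{EC}, 2019.

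\bibitem{LS} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. In \emph{FOCS}, 2005.

\bibitem{NWF} G.~L.~Nemhauser, L.~A.~Wolsey and M.~L.~Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Programming}, 14, 1978.

\bibitem{New} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.}, 39(2), 1991.

\bibitem{PSS} C.~Papadimitriou, M.~Schapira and Y.~Singer. On the hardness of being truthful. In \emph{FOCS}, 2008.

\bibitem{PS} R.~Pass and K.~Seth. On the impossibility of black-box transformations in mechanism design. In \emph{SAGT}, 2014.

\bibitem{Qiu} F.~V.~Qiu. The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773, 2026.

\bibitem{QW} F.~V.~Qiu and S.~M.~Weinberg. Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. In \emph{STOC}, 2024.

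\bibitem{Rob} K.~Roberts. The characterization of implementable choice rules. In \emph{Aggregation and Revelation of Preferences}. North-Holland, 1979.

\bibitem{Roc} J.-C.~Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{J. Math. Econom.}, 16(2), 1987.

\bibitem{RTWZ} S.~Ron, C.~Thomas, S.~M.~Weinberg and Q.~Zhang. Communication separations for truthful auctions: breaking the two-player barrier. arXiv:2409.08241, 2024.

\bibitem{SS} M.~Schapira and Y.~Singer. Inapproximability of combinatorial public projects. In \emph{WINE}, 2008.

\bibitem{Suk} W.~Suksompong. On black-box transformations in downward-closed environments. arXiv:1707.00230, 2017.

\bibitem{WXZ} W.~Wang, C.~Xu and Y.~Zhang. Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.

\end{thebibliography}

\end{document}
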